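\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\inj}{\chi_{\mathrm{inj}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{\bfseries The Exact Topological Price of Anarchy of\\ Clustering Games on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a clustering game, each node of a network picks one of $c$ colors and is rewarded for agreeing with some neighbors and disagreeing with others. Kleer and Sch\"afer bounded the Price of Anarchy of symmetric clustering games in terms of the maximum subgraph density of the network. We determine it exactly, for every network and every rule for dividing the rewards. Once there are enough colors it equals $1+\lambda$, where $\lambda$ is the value of a small linear program that involves the coordination edges only. For equal division this is $\max\{2,1+2\rho\}$, where $\rho$ is the maximum subgraph density of the coordination edges, which answers a question of Kleer and Sch\"afer. We also sharpen their density bound and find the exact worst case over planar graphs. For an arbitrary number of colors, we show that $\min\{c,1+\lambda\}$ gives the Price of Anarchy within a factor of four on every network, and that it is asymptotically exact when $\lambda/c$ tends to zero or infinity. Computing the exact value is NP-hard for every fixed $c\ge3$.
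\end{abstract}

\section{Introduction}

Clustering games describe agents who care about whether their choices match those of their neighbors, as when they adopt a technology or join a group. Their equilibria can be poor. The \emph{Price of Anarchy (PoA)} \cite{KP99}, which compares the optimal social welfare with that of the worst pure Nash equilibrium, can be as large as the number of available choices \cite{AS14,FF15}.

Kleer and Sch\"afer \cite{KS20} showed that a sparse network prevents this. Their main theorem bounds the Price of Anarchy of a symmetric clustering game on a graph $G$ by
\begin{equation}\label{eq:KS}
1+(1+\bar\alpha)\rho(G),
\end{equation}
where $\rho(G)$ is the maximum subgraph density and $\bar\alpha$ measures how unevenly the reward of an edge may be divided. If all players want to coordinate, rewards are divided equally and colors are plentiful, then \eqref{eq:KS} is the true value on every graph. Otherwise it can be far off. A single lopsided edge inflates it, and it is infinite for directed networks. It also charges for anti-coordination edges and ignores the number of colors. This suggests the question that we address:
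\begin{center}
\textit{Given a network and a rule for dividing the rewards,\\ what is the actual value of the Price of Anarchy?}
\end{center}

\subsection{The Clustering Games}
We use the symmetric model of \cite{KS20}, which extends that of Feldman and Friedler \cite{FF15}. The players are the nodes of a graph $G=(V,E)$, and each of them selects a color from $[c]=\{1,\dots,c\}$. The edges are of two types, $E=E_c\cup E_a$. A \emph{coordination edge} (in $E_c$) is satisfied when its endpoints select the same color, and an \emph{anti-coordination edge} (in $E_a$) is satisfied when they do not. The weight of a satisfied edge is divided between its endpoints according to a \emph{distribution rule} $\alpha$. In addition, each player collects an \emph{individual preference} for her color. We fix $G$, the edge types and $\alpha$, and take the worst case over weights and preferences. We write $G_c=(V,E_c)$.

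\subsection{Our Contributions}
Table~\ref{tab:overview} compares our results with the earlier bounds.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|ll|l|}
\hline
\textbf{Setting} & \multicolumn{2}{l|}{\textbf{PoA (this paper)}} & \textbf{PoA (earlier work)}\\
\hline\hline
any $G$, any $\alpha$ & $=1+\lambda$ & (Thm.~\ref{thm:exact}) & $\le1+(1+\bar\alpha)\rho(G)$ \cite{KS20}\\
any $G$, equal split & $=\max\{2,1+2\rho(G_c)\}$ & (Cor.~\ref{cor:equal}) & $\le5+2\rho(G_c)$ \cite{KS20}\\
density $k+f$, $0\le f<1$ & $\le1+(1+\bar\alpha)\big(k+\frac{f}{f+\bar\alpha(1-f)}\big)$ & (Thm.~\ref{thm:density}) & $\le1+(1+\bar\alpha)(k+f)$ \cite{KS20}\\
planar, worst case & $=\min\{4+3\bar\alpha,\,7+2\bar\alpha\}$ & (Thm.~\ref{thm:planar}) & $\le4+3\bar\alpha$ \cite{KS20}\\
\hline
any directed $G$ & $=\min\{c,\max\{2,1+\Delta^+\}\}$ & (Cor.~\ref{cor:directed}) & $\le c$ \cite{AS14}\\
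any $G$, any $\alpha$ & $=\Theta(\min\{c,1+\lambda\})$ & (Thm.~\ref{thm:colors}) & $\le c$ \cite{AS14,FF15}\\
$G(n,p)$, $np\to\infty$ & $=\Theta(\min\{c,np\})$ & (Thm.~\ref{thm:random}) & $\Omega(c)$ for constant $p$ \cite{KS20}\\
\hline
\end{tabular}
\caption{In the first four rows the number of colors is unrestricted, and in the last three it is a given $c$. Here $\lambda$ is the share density and $\Delta^+$ the maximum out-degree of $G_c$. The last row concerns equal-split coordination games and holds with high probability.}
\label{tab:overview}
\end{table}

\medskip\noindent\textbf{1. Exact Topological Price of Anarchy.}
We introduce the \emph{share density} $\lambda=\lambda(G,\alpha)$, the value of a linear program on $G_c$. We prove that the Price of Anarchy never exceeds $1+\lambda$, and that it equals $1+\lambda$ on every network once there are enough colors; $|V|+1$ colors always suffice. No assumption on $\alpha$ is needed. In particular, the anti-coordination edges have no effect on this value.

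This settles two problems raised in \cite{KS20}. For the equal-split rule, Kleer and Sch\"afer proved the bound $5+2\rho(G_c)$ and asked whether it can be improved to match the value $2$ of anti-coordination games. The exact answer is $\max\{2,1+2\rho(G_c)\}$. They also asked for topological bounds on directed graphs, where we obtain the exact value for every $c$.

\medskip\noindent\textbf{2. Sharper Density Bounds.}
We improve \eqref{eq:KS} in its own parameters. The new bound is strictly smaller whenever $\bar\alpha>1$ and the density is not an integer. It is best possible, except perhaps for densities in the intervals $(k,k+\frac1{k+1})$, $k=1,2,\dots$, where we prove it tight only up to an additive $\frac2{k+1}$. For planar graphs we determine the worst case for every $\bar\alpha$. The bound $4+3\bar\alpha$ of \cite{KS20} turns out to be tight precisely for $\bar\alpha\le3$.

\medskip\noindent\textbf{3. Any Number of Colors.}
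One might hope that the Price of Anarchy equals $\min\{c,1+\lambda\}$ for every $c$. This fails already on stars, and computing the true value is NP-hard for every fixed $c\ge3$. Nevertheless, on every network
\[
\Big(\frac1{\sqrt\lambda}+\frac1{\sqrt{c-1}}\Big)^{-2}\ \le\ \PoA-1\ \le\ \min\{\lambda,c-1\}.
\]
The two sides differ by a factor of at most $4$, and their ratio tends to $1$ when $\lambda/c$ tends to $0$ or $\infty$. The best possible factor is at least $2$; we do not determine it. As an application, we obtain the Price of Anarchy of Erd\H{o}s--R\'enyi graphs of any diverging average degree, asymptotically unless $c$ is comparable to that degree.

\subsection{Related Work}
The closest work is that of Kleer and Sch\"afer \cite{KS20}.\footnote{A journal version appeared as \cite{KS23}. All bounds and questions that we attribute to Kleer and Sch\"afer are quoted from the arXiv version, and we have not compared the constants in the two versions. Since Theorem~\ref{thm:exact} is an equality, no bound that is independent of $c$ can be smaller on any network.} We build on two of their ideas. One is to let a player deviate to the color of a neighbor. The other is to sustain a bad equilibrium by preferences while an unused color is optimal for everybody. Anshelevich and Sekar \cite{AS14} proved the bound $c$ for coordination games with preferences by averaging over all deviations, and Feldman and Friedler \cite{FF15} proved it for equal-split clustering games without preferences. For anti-coordination games, whose Price of Anarchy is $2$, see Hoefer \cite{Hoefer07} and Carosi and Monaco \cite{CM18}. Our upper bound uses one weighted average of deviations per player, which pays for her preference and for both types of edges at once.

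Linear programming duality is an established tool for bounding the Price of Anarchy; see, e.g., Nadav and Roughgarden \cite{NR10}. For the equal-split rule, our program is a rescaling of Charikar's program for the densest subgraph \cite{Charikar00}. Games in which players have different color sets behave differently \cite{Apt17,RS15,KS20}, and we do not consider them.

\section{Preliminaries}\label{sec:pre}
Throughout, $G=(V,E_c\cup E_a)$ is a finite simple graph with at least one edge, and $c\ge2$. We write $N_c(i)$ and $N_a(i)$ for the neighbors of $i$ along the two types of edges. A symmetric clustering game on $G$ is specified by:
\begin{itemize}
\item a distribution rule $\alpha=(\alpha_{ij})\ge0$ with $\alpha_{ij}+\alpha_{ji}>0$ for all $\{i,j\}\in E$;
\item weights $w_{ij}=w_{ji}\ge0$ for $\{i,j\}\in E$;
\item preferences $q_i:[c]\to\R_{\ge0}$ for $i\in V$.
\end{itemize}
Let $\theta_{ij}=\alpha_{ij}/(\alpha_{ij}+\alpha_{ji})$, so that $\theta_{ij}+\theta_{ji}=1$. We call $\theta_{ij}w_{ij}$ the \emph{share} of $i$ in the edge $\{i,j\}$. In a strategy profile $s\in[c]^V$, player $i$ has utility
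\[
u_i(s)=q_i(s_i)+\sum_{j\in N_c(i):\,s_j=s_i}\theta_{ij}w_{ij}+\sum_{j\in N_a(i):\,s_j\ne s_i}\theta_{ij}w_{ij},
\]
and the social welfare is $u(s)=\sum_iu_i(s)$. The profile is a (pure) \emph{Nash equilibrium} if $u_i(s)\ge u_i(k,s_{-i})$ for all $i\in V$ and $k\in[c]$. We define $\PoA(G,\alpha,c)$ as the supremum of $u(s^*)/u(s)$ over all $w$ and $q$, all Nash equilibria $s$ and all profiles $s^*$ with $u(s^*)>0$. We also put $\PoA(G,\alpha)=\sup_c\PoA(G,\alpha,c)$.

The \emph{disparity} of an edge is $\max\{\alpha_{ij}/\alpha_{ji},\alpha_{ji}/\alpha_{ij}\}$, and $\bar\alpha$ in \eqref{eq:KS} is the largest disparity. The \emph{equal-split} rule, written $\mathbf 1$, has $\theta_{ij}=\frac12$ on all edges. A \emph{coordination game} has $E_a=\emptyset$. For $F\subseteq E$ we write $w(F)$ for the total weight of $F$. Given $s$ and $w$, the \emph{load} of color $k$ at player $i$ is
\[
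L_i(k)=\sum_{j\in N_c(i):\,s_j=k}\theta_{ij}w_{ij}.
\]

\subsection{Graph Parameters}
The \emph{maximum subgraph density} is $\rho(G)=\max_{\emptyset\ne S\subseteq V}|E[S]|/|S|$, where $E[S]$ is the set of edges inside $S$. A \emph{fractional orientation} assigns to every edge $\{i,j\}$ two numbers $z_{ij},z_{ji}\ge0$ with sum one. We use the following standard fact, which is the dual form of Charikar's program \cite{Charikar00}:
\begin{equation}\label{eq:orientation}
\rho(G)\le\rho\quad\Longleftrightarrow\quad\text{some fractional orientation has }\textstyle\sum_jz_{ij}\le\rho\text{ for all }i.
\end{equation}

A coloring of the nodes is \emph{injective} if the neighbors of each node have pairwise distinct colors \cite{HKSS02}. The least number of colors in such a coloring is denoted by $\inj(G)$. Greedy coloring gives $\inj(G)\le\min\{|V|,\Delta^2-\Delta+1\}$, where $\Delta$ is the maximum degree.

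\subsection{Share Density}
If $E_c\ne\emptyset$, the \emph{share density} $\lambda=\lambda(G,\alpha)$ is the value of the linear program
\begin{equation}\label{eq:P}\tag{P}
\max\ w(E_c)\quad\text{s.t.}\quad\theta_{ij}w_{ij}\le x_i\ \ (i\in V,\ j\in N_c(i)),\qquad\sum_{i\in V}x_i=1,\qquad w,x\ge0.
\end{equation}
In words, $\lambda$ is the largest possible ratio between the total weight of the coordination edges and the sum, over all players, of their largest share in such an edge. The program is bounded because $w_{ij}\le x_i+x_j$. By duality, $\lambda$ is also the value of
\begin{equation}\label{eq:D}\tag{D}
\min\ \max_{i\in V}\sum_{j\in N_c(i)}y_{ij}\quad\text{s.t.}\quad\theta_{ij}y_{ij}+\theta_{ji}y_{ji}\ge1\ \ (\{i,j\}\in E_c),\qquad y\ge0.
\end{equation}
Putting weight on a single edge shows that $\lambda\ge1$. If $E_c=\emptyset$, we set $\lambda=1$.

\section{Exact Bounds on the Price of Anarchy}\label{sec:exact}
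We first prove that the share density determines the Price of Anarchy. We then evaluate it for special distribution rules, for graphs of given density and for planar graphs.

\subsection{Exact Topological Price of Anarchy}

\begin{theorem}[Exact bound]\label{thm:exact}
For every graph $G=(V,E_c\cup E_a)$, every distribution rule $\alpha$ and every $c\ge2$,
\[
2\le\PoA(G,\alpha,c)\le\min\{c,\,1+\lambda(G,\alpha)\}.
\]
If $c>\inj(G_c)$, then $\PoA(G,\alpha,c)=1+\lambda(G,\alpha)$. In particular, $\PoA(G,\alpha)=1+\lambda(G,\alpha)$.
\end{theorem}

The lower bounds rely on the following lemma, which turns a coloring with small loads into a bad equilibrium.

\begin{lemma}\label{lem:realize}
Let $s\in[c-1]^V$, and let $w$ be nonzero weights supported on $E_c$. If $L_i(k)\le b_i$ for all $i\in V$ and all colors $k$, then $\PoA(G,\alpha,c)\ge1+w(E_c)/\sum_ib_i$.
\end{lemma}
\begin{proof}
Set $q_i(k)=b_i-L_i(k)\ge0$. Against $s_{-i}$, every color gives player $i$ utility exactly $b_i$. Hence $s$ is a Nash equilibrium with welfare $\sum_ib_i$. Color $c$ is unused, so $q_i(c)=b_i$. The profile in which everybody selects $c$ therefore has welfare $\sum_ib_i+w(E_c)$.
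\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $s$ be a Nash equilibrium and $s^*$ any profile. Fix a player $i$ and multipliers $\pi(1),\dots,\pi(c)\ge0$ with sum $\Pi$. Multiply the Nash condition for color $k$ by $\pi(k)$ and add up. An edge $\{i,j\}\in E_c$ is satisfied only by the color $s_j$, and an edge $\{i,j\}\in E_a$ by all other colors. Thus
\begin{equation}\label{eq:average}
\Pi\,u_i(s)\ \ge\ \sum_k\pi(k)q_i(k)+\sum_{j\in N_c(i)}\pi(s_j)\,\theta_{ij}w_{ij}+\sum_{j\in N_a(i)}\big(\Pi-\pi(s_j)\big)\,\theta_{ij}w_{ij}.
\end{equation}
The choice $\pi\equiv1$ gives $c\,u_i(s)\ge u_i(s^*)$, and hence the bound $c$.

For the bound $1+\lambda$, let $y$ be an optimal solution of \eqref{eq:D}. Start with the smallest nonnegative multipliers that satisfy
\begin{equation}\label{eq:pi}
\pi(s_i^*)\ge1\qquad\text{and}\qquad\pi(s_j)\ge y_{ij}\quad\text{for all }j\in N_c(i).
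\end{equation}
Their sum is at most $1+\sum_jy_{ij}\le1+\lambda$. Each $\pi(k)$ is a maximum, not a sum, of the requirements on color $k$. Since $1\le\lambda$ and $y_{ij}\le\lambda$, it follows that $\pi(k)\le\lambda$ for all $k$. As $c\lambda\ge1+\lambda$, we can now increase the multipliers until $\Pi=1+\lambda$, while keeping each of them at most $\lambda$. Then \eqref{eq:pi} still holds, and $\Pi-\pi(k)\ge1$ for every color $k$. So \eqref{eq:average} gives
\[
(1+\lambda)\,u_i(s)\ \ge\ q_i(s_i^*)+\sum_{j\in N_c(i)}y_{ij}\theta_{ij}w_{ij}+\sum_{j\in N_a(i)}\theta_{ij}w_{ij}.
\]
We sum over $i$. A coordination edge receives the coefficient $\theta_{ij}y_{ij}+\theta_{ji}y_{ji}\ge1$, and an anti-coordination edge receives $\theta_{ij}+\theta_{ji}=1$. Therefore
\[
(1+\lambda)\,u(s)\ \ge\ \sum_iq_i(s_i^*)+w(E)\ \ge\ u(s^*).
\]

We turn to the lower bounds. Give one edge $\{i,j\}$ weight one and all other edges weight zero. If it is a coordination edge, then Lemma~\ref{lem:realize} with $s\equiv1$, $b_i=\theta_{ij}$, $b_j=\theta_{ji}$ and all other $b$-values zero gives the bound $2$. If it is an anti-coordination edge, let $q_i(2)=\theta_{ij}$ and $q_j(1)=\theta_{ji}$ be the only preferences. A profile with $(s_i,s_j)=(1,2)$ is a Nash equilibrium of welfare $1$, and swapping the two colors gives welfare $2$.

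Finally, let $c>\inj(G_c)$. If $E_c=\emptyset$, then $1+\lambda=2$ and we are done. Otherwise, let $(w,x)$ be optimal for \eqref{eq:P}, and let $s\in[c-1]^V$ be an injective coloring of $G_c$. Every load consists of at most one share, so $L_i(k)\le x_i$. Lemma~\ref{lem:realize} gives $\PoA(G,\alpha,c)\ge1+\lambda$.
\end{proof}

\begin{corollary}[Equal-split clustering games]\label{cor:equal}
If $\alpha$ splits every coordination edge equally, then $\lambda(G,\alpha)=\max\{1,2\rho(G_c)\}$, and so $\PoA(G,\alpha)=\max\{2,\,1+2\rho(G_c)\}$.
\end{corollary}
\begin{proof}
We may assume that $E_c\ne\emptyset$, so that $\rho(G_c)\ge\frac12$. If $z$ is a fractional orientation of $G_c$ as in \eqref{eq:orientation}, then $y=2z$ is feasible for \eqref{eq:D}. Hence $\lambda\le2\rho(G_c)$. For a densest set $S$ of $G_c$, taking $x=1/|S|$ on $S$ and $w=2/|S|$ on $E_c[S]$ gives a solution of \eqref{eq:P} with value $2\rho(G_c)$.
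\end{proof}

As suggested in \cite{KS20}, a directed edge from $i$ to $j$, which benefits only $i$, is modeled by $\theta_{ij}=1$ and $\theta_{ji}=0$.

\begin{corollary}[Directed clustering games]\label{cor:directed}
Suppose that every coordination edge is directed, and let $\Delta^+$ be the maximum out-degree of $G_c$. Then $\PoA(G,\alpha,c)=\min\{c,\max\{2,1+\Delta^+\}\}$ for every $c\ge2$.
\end{corollary}
\begin{proof}
We may assume that $\Delta^+\ge1$. The vector $y=\theta$ is feasible for \eqref{eq:D}, so $\lambda\le\Delta^+$. Conversely, give weight one to $\min\{\Delta^+,c-1\}$ edges leaving a node $i$, and give their other endpoints distinct colors from $[c-1]$. Apply Lemma~\ref{lem:realize} with $b_i=1$ and $b_j=0$ for $j\ne i$.
\end{proof}

\subsection{Density Bound and Planar Graphs}
For $a\ge1$ and $\rho=k+f$, with $k$ an integer and $0\le f<1$, define
\[
\Lambda(\rho,a)=(1+a)\Big(k+\frac{f}{f+a(1-f)}\Big).
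\]
We have $\Lambda(\rho,a)\le(1+a)\rho$, with equality only if $a=1$ or $f=0$. For example, at density $\frac32$ the next theorem replaces the value $\frac52+\frac32\bar\alpha$ of \eqref{eq:KS} by $3+\bar\alpha$. This is consistent with the examples showing tightness in \cite{KS20}, whose densities tend to integers.

\begin{theorem}[Sharper density bound]\label{thm:density}
Let $a\ge1$ and $\rho=k+f\ge\frac12$ be as above. If $\rho(G_c)\le\rho$ and every coordination edge has disparity at most $a$, then
\[
\PoA(G,\alpha)\le1+\Lambda(\rho,a).
\]
The bound is best possible if $f=0$, if $f\ge\frac1{k+1}$, or if $\rho=\frac t{t+1}$ for a positive integer $t$.
\end{theorem}

The last case covers all densities below one that occur, since such graphs are forests. For $k\ge1$ and $0<f<\frac1{k+1}$, the examples of density $k$ show that the bound is off by at most $\Lambda(\rho,a)-\Lambda(k,a)\le\frac{1+a}{1+ak}\le\frac2{k+1}$.

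\begin{proof}[Proof of Theorem~\ref{thm:density}]
Since $\Lambda(\rho,a)\ge\Lambda(\frac12,a)=1$, we may assume that $E_c\ne\emptyset$. Put $D=f+a(1-f)\in[1,a]$ and
\[
h(z)=\max\Big\{\frac zD,\ 1-\frac{a(1-z)}D\Big\}\qquad(0\le z\le1).
\]
The function $h$ is convex, with $h(0)=0$, $h(f)=f/D$ and $h(1)=1$. Using the second expression for $h(z)$ and the first for $h(1-z)$, we see that
\begin{equation}\label{eq:h}
h(z)+a\,h(1-z)\ge1\qquad\text{for all }z\in[0,1].
\end{equation}
Take a fractional orientation $z$ of $G_c$ as in \eqref{eq:orientation}, and set $y_{ij}=(1+a)h(z_{ij})$. The constraint of \eqref{eq:D} for an edge is linear in $\theta_{ij}\in[\frac1{1+a},\frac a{1+a}]$, and at both ends of this interval it is an instance of \eqref{eq:h}. So $y$ is feasible.

Fix $i$. The convex function $\sum_jh(z_j)$ attains its maximum over the polytope given by $0\le z_j\le1$ and $\sum_jz_j\le k+f$ at a vertex. A vertex has at most $k$ coordinates equal to $1$, at most one further coordinate equal to $f$, and all others zero. Hence $\sum_jy_{ij}\le(1+a)(k+f/D)=\Lambda(\rho,a)$, and the upper bound follows from Theorem~\ref{thm:exact}.

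We now show tightness, using coordination edges only. By continuity we may assume that $f$ is rational, say $f=\ell/(\ell+m)$. The three cases correspond to $(\ell,m)=(0,1)$, to $1\le m\le k\ell$, and to $(\ell,m)=(t,1)$ with $k=0$.

We build a gadget with $\ell$ \emph{low} and $m$ \emph{high} nodes. If $\ell=0$, it is a single high node. Otherwise, cut $[0,\ell m]$ into $\ell$ intervals of length $m$, one for each low node, and also into $m$ intervals of length $\ell$, one for each high node. Join a low and a high node if their intervals overlap in positive length. Every low node gets at least one and at most $k+1$ neighbors. Now take $N$ disjoint gadgets and add $k$ \emph{hubs}. Join each high node to all hubs, and join each low node to as many hubs as are needed to make its degree $k+1$.

To bound the density, we orient the edges fractionally. An edge at a hub is charged entirely to its other endpoint. An edge inside a gadget with overlap $o$ is charged $o/(\ell+m)$ to the high node and the rest to the low node. A high node is charged $k+f$ in total, and a low node is charged $k+1-(1-f)=k+f$. So the density is at most $\rho$.

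Let $x_i$ be $1$, $a$ and $a^2$ for low nodes, high nodes and hubs, respectively. If $i$ is the endpoint of lower rank of an edge $\{i,j\}$, put $\theta_{ij}=1/(1+a)$ and $w_{ij}=(1+a)x_i$. The two shares are $x_i$ and $ax_i\le x_j$. After normalization this is feasible for \eqref{eq:P}, so
\[
\lambda\ \ge\ \frac{N(1+a)\big(\ell(k+1)+mka\big)}{N(\ell+ma)+ka^2}\ \longrightarrow\ (1+a)\Big(k+\frac\ell{\ell+ma}\Big)=\Lambda(\rho,a)\qquad(N\to\infty).
\]
Theorem~\ref{thm:exact} completes the proof.
\end{proof}

For planar graphs, density is not the only constraint. Large disparities can only be exploited along a bipartite subgraph, and planar bipartite graphs have density below two.

\begin{theorem}[Planar clustering games]\label{thm:planar}
Let $a\ge1$. The supremum of $\PoA(G,\alpha)$ over all planar graphs $G$ and all rules $\alpha$ with disparities at most $a$ is
\[
\min\{4+3a,\ 7+2a\}.
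\]
The upper bound only requires $G_c$ to be planar.
\end{theorem}
\begin{proof}
A planar graph on $n$ nodes has at most $3n$ edges, and at most $2n$ if it is bipartite. The bound $4+3a$ thus follows from Theorem~\ref{thm:density}. For the other bound, let $(w,x)$ be feasible for \eqref{eq:P}. For $t>0$ put
\[
A_t=\{i:x_i\ge t\},\qquad B_t=\{i:t/a\le x_i<t\}.
\]
An edge $\{i,j\}\in E_c$ with $x_i\le x_j$ satisfies
\[
w_{ij}\le\min\{x_i+x_j,\,(1+a)x_i\}=2x_i+\big(\min\{x_j,ax_i\}-x_i\big).
\]
Here $x_i$ is the measure of the set of $t$ with $i,j\in A_t$. The term in parentheses is the measure of the set of $t$ with $i\in B_t$ and $j\in A_t$. Writing $E_c(A_t,B_t)$ for the coordination edges between the two sets, we obtain
\[
w(E_c)\le\int_0^\infty\big(2|E_c[A_t]|+|E_c(A_t,B_t)|\big)\,dt\le\int_0^\infty\big(6|A_t|+2|A_t\cup B_t|\big)\,dt=(6+2a)\sum_ix_i.
\]
Hence $\lambda\le6+2a$, and Theorem~\ref{thm:exact} applies.

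For the lower bound, let $g=\max\{a,3\}$, $\nu_0=1$ and $\nu_l=\lceil g\nu_{l-1}\rceil$. We construct plane triangulations $T_0\subset T_1\subset\cdots$ of coordination edges, where $T_l$ has $\nu_l+2$ nodes and thus $2\nu_l$ faces. The graph $T_0$ is a triangle, whose nodes have level $0$. The nodes of level $l$ are added to $T_{l-1}$ in two stages. First, place a node in each of the $2\nu_{l-1}$ faces and join it to the three corners. Then fix an edge of $T_{l-1}$, and repeatedly place a node in a face containing this edge, again joined to the three corners, until there are $\nu_l+2$ nodes. When it is inserted, a first-stage node has three neighbors of smaller level. A second-stage node has two neighbors of smaller level and one of level $l$.

Let $x_i=a^{-l}$ for the nodes of level $l$, and give the edges of $T_0$ weight zero. An edge from a node $i$ of level $l$ to a node $j$ of smaller level gets weight $(1+a)a^{-l}$ and $\theta_{ij}=1/(1+a)$. All other edges are split equally, and those inside a level $l\ge1$ get weight $2a^{-l}$. All shares of a node $i$ are then at most $x_i$.

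A first-stage node $i$ adds weight $(3+3a)x_i$, and a second-stage node adds $(4+2a)x_i$. The fraction of first-stage nodes in level $l$ is $2\nu_{l-1}/(\nu_l-\nu_{l-1})$, which tends to $2/(g-1)$. So the ratio of added weight to added $x$-mass in level $l$ tends to
\[
4+2a+\frac{2(a-1)}{g-1}=\min\{3+3a,\ 6+2a\}.
\]
The $x$-mass of level $l\ge1$ is at least $(g-1)g^{l-1}a^{-l}\ge\frac23$, so the total mass diverges. Hence $w(E(T_l))/\sum_ix_i$ has the same limit. This ratio is a lower bound on the share density of $T_l$, and Theorem~\ref{thm:exact} gives the claim.
\end{proof}

\section{Results for Any Number of Colors}\label{sec:colors}
When $c\le\inj(G_c)$, the coloring used in the proof of Theorem~\ref{thm:exact} is not available. We show that the upper bound is still nearly tight, apply this to random graphs, and prove that the exact value is hard to compute.

\subsection{Two-Sided Topological Bound}

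\begin{theorem}[Share density and colors]\label{thm:colors}
For every graph $G$, every distribution rule $\alpha$ and every $c\ge2$, with $\lambda=\lambda(G,\alpha)$,
\[
1+\Big(\frac1{\sqrt\lambda}+\frac1{\sqrt{c-1}}\Big)^{-2}\ \le\ \PoA(G,\alpha,c)\ \le\ 1+\min\{\lambda,c-1\}.
\]
\end{theorem}

The idea is to color at random and to scale down the edges that cause a large load. The next lemma does this. It allows blocks of players to be colored together, which we will need for random graphs.

\begin{lemma}\label{lem:coloring}
Let $w$ be weights on $E_c$, let $V$ be partitioned into blocks, let $m\ge1$ be an integer and let $r>0$. Suppose that for every player $i$ and every block $B$,
\[
\sum_{j\in N_c(i)\cap B}\theta_{ij}w_{ij}\le x_i\qquad\text{and}\qquad\sum_{j\in N_c(i)}\theta_{ij}w_{ij}\le m\,d_i .
\]
Put $b_i=x_i+d_i+\frac12(rx_i+d_i/r)$. Then there are a profile $s\in[m]^V$ that is constant on each block and weights $w'$ on $E_c$ such that all loads at $i$ with respect to $s$ and $w'$ are at most $b_i$, and
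\[
w'(E_c)\ge\frac{1+r+r^2}{(1+r)^2}\,w(E_c).
\]
\end{lemma}
\begin{proof}
Color the blocks independently and uniformly from $[m]$, and let $L_i(k)$ denote the loads with respect to $w$. For $j\in N_c(i)$ define the relative excess
\[
\xi_{ij}=\big(L_i(s_j)-b_i\big)_+/b_i,
\]
where $(\cdot)_+$ is the positive part. If $b_i=0$, then all shares of $i$ vanish and we set $\xi_{ij}=0$. Let
\[
w'_{ij}=\frac{w_{ij}}{1+\xi_{ij}+\xi_{ji}}.
\]
If $L_i(k)>b_i$, then every edge contributing to $L_i(k)$ is scaled down by a factor of at least $L_i(k)/b_i$. So all new loads at $i$ are at most $b_i$.

We next bound $\Ex\,\xi_{ij}$, assuming that $b_i>0$. Write $t=\frac12(rx_i+d_i/r)>0$. We have $L_i(s_j)\le x_i+Z$, where $Z$ is the contribution of the blocks that do not contain $j$. Each of these blocks has color $s_j$ with probability $1/m$, independently, and then contributes at most $x_i$. Therefore $\Ex Z\le d_i$ and $\operatorname{Var}Z\le x_id_i$. Since $(z-t)_+\le z^2/(4t)$ for all real $z$,
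\[
\Ex\,\xi_{ij}\le\frac{\Ex\,(Z-\Ex Z-t)_+}{b_i}\le\frac{x_id_i}{4tb_i}.
\]
By the Cauchy--Schwarz inequality,
\[
2tb_i\ge(rx_i+d_i/r)(d_i+x_i)\ge x_id_i\big(\sqrt r+1/\sqrt r\,\big)^2=x_id_i\,\frac{(1+r)^2}r .
\]
Thus $\Ex\,\xi_{ij}\le r/(2(1+r)^2)$. As $w'_{ij}\ge w_{ij}(1-\xi_{ij}-\xi_{ji})$, we get
\[
\Ex\,w'(E_c)\ge\Big(1-\frac r{(1+r)^2}\Big)w(E_c)=\frac{1+r+r^2}{(1+r)^2}\,w(E_c).
\]
Some coloring achieves at least the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
Theorem~\ref{thm:exact} gives the upper bound, and also the lower bound if $E_c=\emptyset$. Otherwise, let $(w,x)$ be optimal for \eqref{eq:P}. Apply Lemma~\ref{lem:coloring} with singleton blocks and
\[
m=c-1,\qquad d_i=\frac1m\sum_{j\in N_c(i)}\theta_{ij}w_{ij},\qquad r=\sqrt{\lambda/m}.
\]
Then $\sum_ix_i=1$ and $\sum_id_i=r^2$, so $\sum_ib_i=1+r+r^2$. By Lemma~\ref{lem:realize},
\[
\PoA(G,\alpha,c)-1\ \ge\ \frac{w'(E_c)}{1+r+r^2}\ \ge\ \frac\lambda{(1+r)^2}=\Big(\frac1{\sqrt\lambda}+\frac1{\sqrt{c-1}}\Big)^{-2}.\qedhere
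\]
\end{proof}

In particular, $\PoA-1\ge\frac14\min\{\lambda,c-1\}$. The following example shows that $\frac14$ cannot be replaced by a constant larger than $\frac12$.

\begin{example}\label{ex:star}\normalfont
Let $c\ge3$. Consider a star with $N$ coordination edges in which each leaf receives the fraction $\theta=1/(c-1)$ of its edge. Uniform weights show that $\lambda\ge N/(N\theta+1-\theta)$, which tends to $c-1$ as $N\to\infty$. Now take any weights, with total $W$, any preferences, and a Nash equilibrium $s$. Each leaf can copy the center, so the leaves earn at least $\theta W$ together. The center earns at least $(1-\theta)W/c$. Hence $u(s)\ge2W/c$. Since $q_i(s_i^*)\le u_i(s)$ for all $i$, every profile $s^*$ has $u(s^*)\le u(s)+W$. So $\PoA(G,\alpha,c)-1\le c/2$.
\end{example}

\subsection{Random Coordination Games}
Let $G_n\sim G(n,p)$ be the random graph on $n$ nodes that contains each edge independently with probability $p=p(n)$. All edges are coordination edges, and the weights and preferences may depend on the graph. Kleer and Sch\"afer \cite{KS20} treat constant $np$, where the Price of Anarchy is bounded. They also treat constant $p$, where they prove a lower bound $\Omega(c)$ for games without preferences.

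\begin{theorem}[Random coordination games]\label{thm:random}
Suppose that $np\to\infty$. With high probability, simultaneously for all $c\ge2$,
\[
1+(1-o(1))\Big(\frac1{\sqrt{np}}+\frac1{\sqrt{c-1}}\Big)^{-2}\ \le\ \PoA(G_n,\mathbf 1,c)\ \le\ \min\{c,\,(1+o(1))np\}.
\]
If $np/\ln n\to\infty$, then with high probability the equal-split games on $G_n$ without preferences already have Price of Anarchy at least $(1-o(1))\big(\sqrt{2/(np)}+1/\sqrt c\,\big)^{-2}$.
\end{theorem}

Thus the Price of Anarchy is $(1+o(1))np$ if $c/(np)\to\infty$, and it is $(1-o(1))c$ if $c=o(np)$. For constant $p$ and $c=o(n)$, the second part improves the bound $\Omega(c)$ to $(1-o(1))c$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Corollary~\ref{cor:equal} and Theorem~\ref{thm:colors}, the first part follows once we know that $2\rho(G_n)=(1+o(1))np$ with high probability. This is standard, and we include the argument. The lower bound follows from the concentration of the number of edges. For the upper bound, fix $\delta>0$. Choose $\kappa>0$ such that $\ln R-1+1/R\ge\kappa\ln(eR)$ for all $R\ge1+\delta$. A set of $\sigma$ nodes spans at most $\sigma^2p/2$ edges in expectation. Put $t=(1+\delta)\sigma np/2$ and $R=(1+\delta)n/\sigma$. By the Chernoff bound, the set spans $t$ or more edges with probability at most
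\[
e^{-t(\ln R-1+1/R)}\le(en/\sigma)^{-\kappa\sigma np/2}.
\]
There are at most $(en/\sigma)^\sigma$ such sets. So for large $n$ the total failure probability is at most $\sum_{\sigma\ge1}e^{\sigma(1-\kappa np/2)}=o(1)$.

Now let $np/\ln n\to\infty$. With high probability, all degrees are $(1+o(1))np$ and there is a matching that misses at most one node; see \cite{FK15}. We work in the subgraph induced by the $n'$ matched nodes and give all other edges weight zero. Let $\bar d$ and $\Delta$ be the average and maximum degree of this subgraph.

Apply Lemma~\ref{lem:coloring} with the matched pairs as blocks and with $w\equiv2$, $m=c$, $x_i=2$, $d_i=\Delta/c$ and $r=\sqrt{\Delta/(2c)}$. All $b_i$ equal $b=2(1+r+r^2)$, and the total weight of $w'$ is at least $n'\bar db/(2(1+r)^2)$. The monochromatic edges of $s$ have total weight $\sum_iL_i(s_i)\le n'b$ under $w'$. Change their weights to $2b$ on the matching edges and to zero elsewhere. This does not decrease the total weight.

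Without any preferences, each matched player now earns $b$ in $s$ and at most $b$ from any other color. So $s$ is a Nash equilibrium of welfare $n'b$. A constant profile satisfies all edges, so the Price of Anarchy is at least
\[
\frac{\bar d}{2(1+r)^2}=\frac{\bar d}{\big(\sqrt2+\sqrt{\Delta/c}\,\big)^2}.
\]
Since $\bar d$ and $\Delta$ are both $(1+o(1))np$, the claim follows.
\end{proof}

\subsection{Hardness of the Exact Value}
By Theorem~\ref{thm:exact}, the Price of Anarchy is $2$ if $c=2$, and it is computable in polynomial time if $c>|V|$. For other fixed values of $c$, no efficiently computable formula exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hard}
For every fixed $c\ge3$, computing $\PoA(G,\alpha,c)$ from $G$ and $\alpha$ is NP-hard, already for coordination games. For $c\ge4$ this holds even for the equal-split rule.
\end{theorem}
\begin{proof}
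We first note that the supremum in the definition of $\PoA(G,\alpha,c)$ is attained. Indeed, for each of the finitely many pairs $(s,s^*)$, the vectors $(w,q)$ for which $s$ is a Nash equilibrium with $u(s)=1$ form a polyhedron. On this polyhedron $u(s^*)$ is linear and at most $c$.

\medskip\noindent\textbf{Case $c\ge4$.} Let $d=c-1$. Deciding whether a $d$-regular graph $H$ has a proper edge coloring with $d$ colors is NP-complete \cite{Holyer81,LG83}. Treating the components separately, we may assume that $H$ is connected and is not $K_{d+1}$. By Brooks' theorem, $H$ then has a proper node coloring with $d$ colors. Let $G$ be obtained by subdividing every edge of $H$ once, and put $\mu=2|E(G)|/|V(G)|=4d/(d+2)$. We claim that $\PoA(G,\mathbf 1,c)=1+\mu$ if and only if $H$ is $d$-edge-colorable.

The numbers $y_{ij}=\mu/\deg_G(i)$ are positive and satisfy $y_{ij}+y_{ji}=2$. In a Nash equilibrium $s$ we have $q_i(s_i^*)\le u_i(s)$ and $w_{ij}/2\le u_i(s)$. Hence, for every profile $s^*$,
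\begin{equation}\label{eq:chain}
u(s^*)\le\sum_i\Big(q_i(s_i^*)+\sum_{j\in N_c(i)}y_{ij}\frac{w_{ij}}2\Big)\le(1+\mu)\,u(s).
\end{equation}
A proper edge coloring and a proper node coloring of $H$ with $d$ colors together form an injective coloring of $G$. In that case Lemma~\ref{lem:realize} with $w\equiv2$ and $b\equiv1$ shows that the value $1+\mu$ is reached.

Conversely, suppose that \eqref{eq:chain} holds with equality throughout and that $u(s)>0$. Then $w_{ij}/2=u_i(s)=q_i(s_i^*)$ for all $i$ and $j\in N_c(i)$. As $G$ is connected, all these numbers have a common value $U>0$. Equality also forces $s^*$ to satisfy every edge, so $s^*$ is constant, say $s^*\equiv c$. A player with two neighbors of the same color in $s$, or with a neighbor of color $c$, could earn at least $2U$ by deviating. Thus $s$ is an injective coloring with $d$ colors. On the subdivision nodes it gives a proper edge coloring of $H$.

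\medskip\noindent\textbf{Case $c=3$.} We reduce from \textsc{Subset Product}: given positive integers $p_1,\dots,p_n$ and $B$, decide whether some subfamily has product $B$. This problem is NP-complete \cite[SP14]{GJ79}. Take nodes $v_0,\dots,v_n$ and put $v_{n+1}=v_0$. For $t=1,\dots,n+1$, join $v_{t-1}$ to $v_t$ by a pair of new paths, a \emph{short} one with four edges and a \emph{long} one with six. The \emph{gain} of an edge traversed from $i$ to $j$, in the direction from $v_{t-1}$ to $v_t$, is $\alpha_{ij}/\alpha_{ji}$. For $t\le n$, the first edge of the long path gets gain $p_t$. In the last pair, the first edge of each path gets gain $1/B$. All other gains are one.

Call a cycle a \emph{tour} if it consists of one path from each pair. Call a tour \emph{balanced} if it has positive weights that give each of its nodes equal shares in her two edges. Solving these equations around the cycle shows that a tour is balanced if and only if the product of its gains is one. So a balanced tour exists if and only if the instance has a solution. We claim that this is equivalent to $\PoA(G,\alpha,3)=3$.

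Given a balanced tour, choose its path in the last pair so that its length is divisible by four. Color it $1,1,2,2,1,1,2,2,\dots$, and give all other edges weight zero. Every node on the tour has one neighbor of each color on the tour. Lemma~\ref{lem:realize}, with $b_i$ the common value of the two shares of $i$, gives the ratio $3$.

Conversely, suppose that $u(s^*)=3u(s)>0$ for a Nash equilibrium $s$. For each $i$ we have
\[
3u_i(s)\ge\sum_ku_i(k,s_{-i})=\sum_kq_i(k)+\sum_{j\in N_c(i)}\theta_{ij}w_{ij}\ge u_i(s^*),
\]
and now both inequalities are tight. So every color gives $i$ the utility $u_i(s)$, we have $q_i(k)=0$ for $k\ne s_i^*$, and $s^*$ satisfies all edges of positive weight. Such edges exist, since otherwise $s$ would be optimal. Let $F$ be a connected component formed by them, and assume without loss of generality that $s^*\equiv3$ on $F$. Every node $i$ of $F$ has a positive share, so
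\[
L_i(1)=L_i(2)=u_i(s)>0.
\]
In particular, $i$ has neighbors of both colors $1$ and $2$ in $F$. It follows that $F$ is a union of whole paths, and that along each of them every second node alternates between the colors $1$ and $2$. The ends of a short path in $F$ therefore have the same color, and the ends of a long path have different colors. So $F$ contains at most one path from each pair. Having minimum degree two, it is a tour. It is balanced because $L_i(1)=L_i(2)$ for all its nodes.
\end{proof}

\end{document}
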